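\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The figure-eight knot complement geometrically bounds:\\ a proof with the rectified tesseract}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Slavich's theorem that the figure-eight knot complement is the totally geodesic boundary of an orientable, complete, finite volume hyperbolic $4$-manifold of Euler characteristic $2$. We observe that the permutations which glue regular ideal tetrahedra into a hyperbolic $3$-manifold $N$ also glue ideal \emph{rectified tesseracts} into a hyperbolic $4$-manifold having $N$ as a boundary component. This holds for every such $N$, so no particular gluing has to be found or checked.
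\end{abstract}

\section{Introduction}

Let $M$ be an orientable, complete hyperbolic $3$-manifold of finite volume. One says that $M$ \emph{geometrically bounds} if it is isometric to the whole boundary of an orientable, complete, finite volume hyperbolic $4$-manifold with totally geodesic boundary. Long and Reid found an obstruction for closed manifolds \cite{LR1}, and built geometric boundaries in every dimension \cite{LR2}. An obstruction for cusped manifolds is due to Kolpakov, Reid and Riolo \cite{KRR}.

Slavich \cite{S} proved that the figure-eight knot complement geometrically bounds. He glues six copies of the rectified $5$-cell, a polytope used earlier in \cite{KS}. The triangulation of the knot complement prescribes how to glue four of the five octahedral facets of each copy. A suitable pairing of the remaining ones has to be found, and the resulting cycles of $2$-faces are then checked one by one.

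Other proofs have appeared since. A variant of that gluing is given in \cite{KRR}, and Riolo and Slavich \cite{RS} obtain a bounding manifold by applying the figure-eight gluing pattern to the Kerckhoff--Storm polytope. One can also start from the embedding theorem of Kolpakov, Reid and Slavich \cite{KRS}, which depends on the separability of geometrically finite subgroups in arithmetic lattices of simplest type.

Here we give an elementary proof which does not require knowing how the tetrahedra of the knot complement are glued. The statement combines Theorems 1.1 and 4.3 of \cite{S}:

\begin{teo}\label{teo:main}
There is an orientable, complete, finite volume hyperbolic $4$-manifold $\calY$, with $\chi(\calY)=2$, whose boundary is totally geodesic and isometric to the figure-eight knot complement.
\end{teo}

The idea is to rectify the $4$-cube instead of the $4$-simplex. In both polytopes four facets meet at a vertex, and they correspond to the faces of a tetrahedron. In the cube, however, every other facet is \emph{opposite} to one of these four, and can be glued by the same permutation. Every cycle of $2$-faces is then a copy of an edge cycle of the $3$-manifold, so it closes up correctly.

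This choice of polytope and gluing is the only new ingredient. Gluing rectified polytopes so that their tetrahedral facets form a geodesic boundary comes from \cite{KS,S}. Placing a $4$-polytope over each cell of a tessellated $3$-manifold is Martelli's approach to the right-angled case \cite{Ma}. Closing up boundary components with a free involution is a standard device, see \cite{LR2,Ma,S}. We use no result from these papers.

Section \ref{sec:polytope} describes the rectified tesseract. In Section \ref{sec:gluing} we realise every manifold made of regular ideal tetrahedra as a boundary component of a hyperbolic $4$-manifold. In Section \ref{sec:fig8} we apply this to the Gieseking manifold and deduce Theorem \ref{teo:main}.

\section{The rectified tesseract}\label{sec:polytope}

We use the Klein model of $\matH^4$, scaled to be the ball $\{x\in\mathbb{R}^4 : |x|^2<3\}$. Given two half-spaces $\{a\cdot x\le b\}$ and $\{a'\cdot x\le b'\}$ bounded by distinct hyperplanes, the Lorentzian product of their outward unit normals is
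\begin{equation}\label{eq:angle}
c=\frac{a\cdot a'-bb'/3}{\sqrt{|a|^2-b^2/3}\,\sqrt{|a'|^2-b'^2/3}}.
\end{equation}
The hyperplanes meet in $\matH^4$ exactly when $|c|<1$, and then the half-spaces intersect in a wedge of angle $\arccos(-c)$.

\begin{defn}
The \emph{ideal rectified tesseract} is the polytope
$$\calP=\{x\in\matH^4 \ :\ |x_i|\le 1 \text{ for all } i,\quad |x_1|+|x_2|+|x_3|+|x_4|\le 3\}.$$
\end{defn}

These inequalities imply $|x|^2\le\sum|x_i|\le 3$. The Euclidean polytope which they define therefore has all its vertices in the closed ball, and so $\calP$ has finite volume. It has $8$ \emph{cuboctahedral} facets and $16$ \emph{tetrahedral} facets, respectively
$$C_i^{\pm}=\calP\cap\{x_i=\pm1\},\quad i\in\{1,2,3,4\},\qquad\qquad T_\eps=\calP\cap\{\eps\cdot x=3\},\quad \eps\in\{\pm1\}^4.$$
We write $T=T_{(1,1,1,1)}$. The symmetric group $\mathfrak{S}_4$ acts isometrically on $\calP$ by permuting the coordinates. It fixes the origin, permutes the tetrahedral facets, preserves $T$, and satisfies $\sigma(C_i^{\pm})=C_{\sigma(i)}^{\pm}$.

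\begin{lemma}\label{lemma:polytope}
The polytope $\calP$ has the following properties.
\begin{enumerate}
\item No point lies on three cuboctahedral facets. For $i\neq j$ and any signs $s,t$, the facets $C_i^s$ and $C_j^t$ meet at angle $\pi/3$. We call the $24$ faces $C_i^s\cap C_j^t$ the \emph{squares} of $\calP$.
\item The tetrahedral facets are pairwise disjoint, and orthogonal to the cuboctahedral facets they meet.
\item The facet $T$ is a regular ideal tetrahedron with faces $f_i=T\cap C_i^+$, and $\mathfrak{S}_4$ acts on it as its full symmetry group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point with three coordinates equal to $\pm1$ has $|x|^2\ge3$, so it is not in $\matH^4$. For $C_i^s$ and $C_j^t$, formula (\ref{eq:angle}) gives $c=(-1/3)/(2/3)=-1/2$.

(2) For $\eps\ne\eps'$ we get $c=\eps\cdot\eps'-3\le-1$. On $T_\eps$ we have $\eps_ix_i=3-\sum_{j\ne i}\eps_jx_j\ge0$, so the only cuboctahedral facets that $T_\eps$ meets are those with equation $\eps_ix_i=1$. For these the numerator in (\ref{eq:angle}) is $1-3/3=0$.

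(3) In the coordinates $y_i=1-x_i$, the facet $T$ is given by $y_i\ge0$ and $\sum y_i=1$. It is thus a tetrahedron, whose vertices are the ideal point $x=(0,1,1,1)$ and its permutations. The group $\mathfrak{S}_4$ permutes these vertices in all possible ways.
\end{proof}

\section{Tetrahedral manifolds and hyperbolic $4$-manifolds}\label{sec:gluing}

\begin{defn}
A \emph{tetrahedral manifold} is a connected, complete, possibly non-orientable hyperbolic $3$-manifold $N$ obtained from copies $T^1,\dots,T^n$ of $T$ by gluing their $4n$ faces isometrically in pairs.
\end{defn}

An isometry between ideal triangles is determined by its effect on the vertices. Hence a pairing from the face $f_i$ of $T^a$ to the face $f_j$ of $T^b$ is the restriction of a unique $\sigma\in\mathfrak{S}_4$, and $\sigma(i)=j$.

We recall the usual condition on edges. Start at an edge $f_i\cap f_j$ of some tetrahedron and leave through $f_i$, by the pairing $\sigma_1$. We arrive at an edge $f_{\sigma_1(i)}\cap f_{\sigma_1(j)}$, and leave through its other face $f_{\sigma_1(j)}$, by the pairing $\sigma_2$. We continue until we come back to the initial edge of the initial tetrahedron, through $f_j$. This is an \emph{edge cycle}, and
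\begin{equation}\label{eq:cycle}
\text{every edge cycle has length $6$ and satisfies } \sigma_6\cdots\sigma_1=\mathrm{id}.
\end{equation}
Indeed, the product of the pairings fixes both ends of the edge, since otherwise some point of $N$ would have a projective plane as its link. The dihedral angles of $T$ equal $\pi/3$ and add up to $2\pi$ around the edge, so the length is $6$. Each step exchanges the roles of the entry face and the exit face, so after six steps the product also preserves $f_i$ and $f_j$. It is therefore the identity.

\begin{defn}\label{defn:W}
Given $N$ as above, take copies $\calP^1,\dots,\calP^n$ of $\calP$. Whenever $\sigma$ pairs the face $f_i$ of $T^a$ with the face $f_j$ of $T^b$, glue
$$C_i^+\subset\calP^a\ \text{ to }\ C_j^+\subset\calP^b\qquad\text{and}\qquad C_i^-\subset\calP^a\ \text{ to }\ C_j^-\subset\calP^b,$$
\emph{both by the map $\sigma$}. This pairs off all the cuboctahedral facets. We call the resulting space $\calW_N$.
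\end{defn}

\begin{prop}\label{prop:W}
The space $\calW_N$ is a connected, complete, finite volume hyperbolic $4$-manifold with totally geodesic boundary. One of its boundary components is isometric to $N$.
\end{prop}

\begin{proof}
The permutation used to cross a facet $C_i^{\pm}$, and the copy of $\calP$ in which we arrive, do not depend on the sign. So if we follow a square $C_i^s\cap C_j^t$ of $\calP^a$ through the gluings, we meet the same copies, indices and permutations as when we follow the edge $f_i\cap f_j$ of $T^a$. By (\ref{eq:cycle}), we visit six distinct squares and return to the first one by the identity map.

Consider a point $x\in\calP^a$ which lies on no tetrahedral facet. By Lemma \ref{lemma:polytope}(1), it lies on zero, one or two cuboctahedral facets. Accordingly, a small neighbourhood of its image in $\calW_N$ consists of a ball, of two half-balls, or of six wedges of angle $\pi/3$ glued cyclically with trivial return map. In each case it is a ball of $\matH^4$. If instead $x$ lies on a tetrahedral facet, then by Lemma \ref{lemma:polytope}(2) this facet is unique and is orthogonal to the other facets through $x$. The same is true at every point identified with $x$. We thus get the same three pictures cut in half by a hyperplane, and the neighbourhood is a half-ball. Hence $\calW_N$ is a hyperbolic manifold, with totally geodesic boundary formed by the tetrahedral facets.

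The gluing maps are restrictions of isometries of $\calP$ fixing the origin. The hyperbolic distance from the origin therefore descends to a proper $1$-Lipschitz function on $\calW_N$, and so $\calW_N$ is complete. It has finite volume because $\calP$ does, and it is connected because $N$ is.

Finally, $\mathfrak{S}_4$ preserves $T$. So the $n$ copies of the facet $T$ are glued only to one another, by the face pairings of $N$, and they form a boundary component isometric to $N$.
\end{proof}

\begin{rem}\label{rem:embed}
Doubling $\calW_N$ shows that every tetrahedral manifold with $n$ tetrahedra is a totally geodesic hypersurface of a complete hyperbolic $4$-manifold made of $2n$ copies of $\calP$. The existence of such an embedding is the conclusion sought in \cite{S} through Question 4.5. For covers of Bianchi orbifolds, it is proved without a volume bound in \cite{KRS}.
\end{rem}

\section{The figure-eight knot complement}\label{sec:fig8}

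It remains to get rid of the other boundary components. When $N$ is non-orientable, a single involution does this for all of them.

\begin{teo}\label{teo:general}
Let $N$ be a non-orientable tetrahedral manifold with $n$ tetrahedra. Its orientation double cover $M$ geometrically bounds a connected manifold $\calY$ with $\chi(\calY)=2n$.
\end{teo}

\begin{proof}
Let $p\colon\widetilde\calW\to\calW_N$ be the orientation double cover. Its deck involution $\tau$ is an orientation-reversing isometry without fixed points. Since $N$ has a collar in $\calW_N$, the preimage $p^{-1}(N)$ is the orientation double cover $M$ of $N$. It is connected, and hence so is $\widetilde\calW$. Define
$$\calY=\widetilde\calW\,\big/\,\big(x\sim\tau(x)\ \text{ for all } x\in\partial\widetilde\calW\setminus M\big).$$
For each such $x$, small half-balls centred at $x$ and $\tau(x)$ are disjoint and glue to a ball. So $\calY$ is a finite volume hyperbolic manifold whose totally geodesic boundary is exactly $M$. It is orientable because the gluing map $\tau$ reverses the orientation of $\partial\widetilde\calW$. It is complete because $p$ induces a proper $1$-Lipschitz map $\calY\to\calW_N$.

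By Poincar\'e duality, $\chi(\calY)$ equals the compactly supported Euler characteristic of the interior of $\calY$, which we compute by counting open cells. The interior of $\calW_N$ consists of $n$ open $4$-cells, $8n/2$ open cuboctahedra and $24n/6$ open squares, and each of these lifts to two cells of $\calY$. The rest of the interior of $\calY$ is a copy of $\partial\calW_N\setminus N$, which consists of $k=15n$ open tetrahedra, $4k/2$ open triangles and $6k/6$ edges. Therefore
\[
\chi(\calY)=2(n-4n+4n)+(-k+2k-k)=2n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We use one classical fact (see \cite{A,Th}): the figure-eight knot complement is the orientation double cover of the Gieseking manifold, a non-orientable hyperbolic manifold obtained by pairing the faces of a single regular ideal tetrahedron. Apply Theorem \ref{teo:general} with $n=1$.
\end{proof}

\begin{rem}
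The proof did not need the face pairings of the Gieseking manifold $N$, but they make the example explicit. They are $(1\,4\,3)\colon f_4\to f_3$ and $(1\,4\,2)\colon f_2\to f_1$. Thus $\calW_N$ is a single copy of $\calP$, with $C_4^{\pm}$ glued to $C_3^{\pm}$ by the first $3$-cycle and $C_2^{\pm}$ glued to $C_1^{\pm}$ by the second.
\end{rem}

\begin{rem}
In \cite[Remark 4.4]{S} the Euler characteristic is lowered from $2$ to $1$, by identifying a boundary component in a computer census. The construction above does not give that further refinement.
\end{rem}

By Remark \ref{rem:embed} every tetrahedral manifold embeds geodesically, yet the sibling of the figure-eight knot complement is tetrahedral and does not geometrically bound \cite{KRR}. This leaves the following problem.

\begin{quest}
Which orientable tetrahedral manifolds geometrically bound, besides those of Theorem \ref{teo:general}?
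\end{quest}

\begin{thebibliography}{99}

\bibitem{A} C. Adams, \emph{The noncompact hyperbolic $3$-manifold of minimal volume}, Proc. Amer. Math. Soc. \textbf{100} (1987), 601--606.

\bibitem{KRR} A. Kolpakov, A. W. Reid, S. Riolo, \emph{Many cusped hyperbolic $3$-manifolds do not bound geometrically}, arXiv:1811.05509.

\bibitem{KRS} A. Kolpakov, A. W. Reid, L. Slavich, \emph{Embedding arithmetic hyperbolic manifolds}, arXiv:1703.10561.

\bibitem{KS} A. Kolpakov, L. Slavich, \emph{Symmetries of hyperbolic $4$-manifolds}, arXiv:1409.1910.

\bibitem{LR1} D. D. Long, A. W. Reid, \emph{On the geometric boundaries of hyperbolic $4$-manifolds}, Geom. Topol. \textbf{4} (2000), 171--178.

\bibitem{LR2} D. D. Long, A. W. Reid, \emph{Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett. \textbf{8} (2001), 443--455.

\bibitem{Ma} B. Martelli, \emph{Hyperbolic three-manifolds that embed geodesically}, arXiv:1510.06325.

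\bibitem{RS} S. Riolo, L. Slavich, \emph{New hyperbolic $4$-manifolds of low volume}, arXiv:1710.07534.

\bibitem{S} L. Slavich, \emph{The complement of the figure-eight knot geometrically bounds}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1275--1285, arXiv:1511.08684.

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--1980.

\end{thebibliography}

\end{document}
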